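\documentclass[12pt,letterpaper]{amsart}

\usepackage{amssymb,latexsym,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem*{definition}{Definition}

\newcommand{\pd}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pol}{\operatorname{Pol}}

\begin{document}

\title[Only spheres are algebraic]{Laplacian growth and quadrature domains of revolution in odd dimensions: only spheres are algebraic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the plane every quadrature domain has an algebraic boundary, and this accounts for many exact solutions of the Laplacian growth problem. Some axially symmetric algebraic solutions survive in $\R^4$. We prove that in odd dimensions none survive except spheres.

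Among domains with smooth connected boundary in $\R^n$, $n\ge 3$ odd, the ball is the only algebraic quadrature domain with an axially symmetric quadrature formula. An axially symmetric Laplacian growth driven by point sources and sinks, starting from an arbitrary shape, either consists of concentric balls or is algebraic at only countably many times. In $\R^3$ the ball is the only algebraic body of revolution whose Newtonian potential is an algebraic function. No assumption is made on the degree or on the complex singularities of the boundary. The proof combines the maximum principle with the Hodge theory of a family of Riemann surfaces attached to the profile curve. We also characterize the algebraic quadrature domains of revolution in $\R^4$.
\end{abstract}

\maketitle

\section{Introduction}

Fix distinct points ${\bf a}_1,\dots,{\bf a}_N\in\R^n$ and rates $\mu_1(t),\dots,\mu_N(t)$. A family of bounded domains $\Omega_t$ containing these points is a \emph{Laplacian growth} if the velocity $v$ of the boundary $\Gamma_t=\pd\Omega_t$ is given by
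\begin{equation}\label{LG}
\left\{
\begin{array}{ll}
v=-\nabla P & \text{on } \Gamma_t,\\
\Delta P=-\sum_j \mu_j(t)\,\delta_{{\bf a}_j} & \text{in } \Omega_t,\\
P=0 & \text{on } \Gamma_t .
\end{array}\right.
\end{equation}
Green's formula gives Richardson's identity \cite{Rich}: for $h$ harmonic near $\overline{\Omega_t}$,
\begin{equation}\label{Rich}
\frac{d}{dt}\int_{\Omega_t}h\,dV=\sum_j\mu_j(t)\,h({\bf a}_j).
\end{equation}
The flow therefore preserves the class of \emph{quadrature domains}. These are the domains $\Omega$ for which finitely many points ${\bf x}_j\in\Omega$ and constants $c_{j\alpha}$ satisfy
\begin{equation}\label{QF}
\int_\Omega h\,dV=\sum_{j,\alpha}c_{j\alpha}\,\pd^\alpha h({\bf x}_j)
\end{equation}
for all integrable harmonic $h$.

Planar quadrature domains are algebraic \cite{AS}, and the simply connected ones are rational images of the disk \cite[Ch.~14]{Davis}. This yields algebraic solutions of (\ref{LG}) of every degree of complexity. H.~S.~Shapiro \cite{Shapiro} asked whether quadrature domains remain algebraic for $n\ge3$. In $\R^4$, L.~Karp \cite{Karp} found algebraic examples by rotating planar ones, and E.~Lundberg \cite{Lund} used them to build algebraic solutions of (\ref{LG}) with a source and a sink. Lundberg also conjectured that non-algebraic quadrature domains exist in every dimension $n\geq3$. A.~Eremenko and Lundberg \cite{EL} confirmed this for $n=4$ (see also \cite{KL}).

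All of these examples are axially symmetric, and all rely on a reduction to the planar Laplace equation that is unavailable in $\R^3$. There, the search for explicit bounded examples has produced only the ball; see \cite{Lund} and \cite{LY}. We show that, among algebraic surfaces of revolution, there is nothing else to find.

Throughout the paper, $\Omega$ is a bounded domain whose boundary $\Gamma$ is a \emph{connected, nonsingular, real-analytic} hypersurface, and the same is assumed of each $\Omega_t$. We call $\Gamma$ \emph{algebraic} if it lies in the zero set of a nonzero polynomial. By analyticity it is enough that an open piece of $\Gamma$ does. \emph{Axially symmetric} means invariant under the rotations about the $x_1$-axis.

\begin{thm}[Quadrature domains]\label{thm:QD}
Let $n\ge3$ be odd, and let $\Omega\subset\R^n$ be a quadrature domain whose quadrature formula is axially symmetric. If $\Gamma$ is algebraic, then $\Omega$ is a ball.
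\end{thm}

\begin{thm}[Laplacian growth]\label{thm:LG}
Let $n\ge3$ be odd. Let $\{\Omega_t\}$ solve (\ref{LG}) on an interval of time, with $\Gamma_t$ and the rates analytic in $t$ and the rates not all identically zero. Suppose that the ${\bf a}_j$ lie on the axis and that the initial domain is axially symmetric. If $\Gamma_t$ is algebraic for uncountably many $t$, then the $\Omega_t$ are concentric balls.
\end{thm}

\begin{thm}[Newtonian potentials]\label{thm:pot}
Let $\Omega\subset\R^3$ be axially symmetric and $\Gamma$ algebraic. If the exterior Newtonian potential of $\Omega$ is an algebraic function, then $\Omega$ is a ball.
\end{thm}

\emph{Remark 1:} Theorem \ref{thm:QD} covers all formulas with collinear point masses of any sizes and signs, together with axial multipoles of any order. It implies the odd-dimensional case of Lundberg's conjecture, but it is a classification and has no exceptional values of the parameters. In Theorem \ref{thm:LG} the initial domain need not be a quadrature domain.

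\emph{Remark 2:} The parity matters. The examples of \cite{Karp} and \cite{Lund} show that Theorems \ref{thm:QD} and \ref{thm:LG} fail for $n=4$. In the plane, algebraic ovals with an algebraic exterior field are plentiful \cite{HS}.

Monodromy is the classical tool for questions of this kind. V.~A.~Vassiliev \cite{Vas} used it for potentials of \emph{generic} algebraic surfaces, and it is the basis of the work on Cauchy-type and Abelian integrals in \cite{PRY}, \cite{GP}, \cite{CM}. The obstacle here is that the complexified boundary may be arbitrarily singular. The monodromy can then be reducible, and a nontrivial cycle can have identically vanishing period.

We do not try to exclude such cycles. We show that there would have to be so many of them that the remaining monodromy is unitary. Otherwise Deligne's semisimplicity theorem \cite{Del} produces a nonzero charge on the real surface with zero exterior potential, against the maximum principle. (This step is close in spirit to Manin's theorem of the kernel \cite{Manin}.) We then show that a pole of the potential is incompatible with unitary monodromy unless $\Gamma$ is a sphere.

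In Section \ref{sec:axial} we write the potential as an Abelian integral. Section \ref{sec:complex} proves the unitarity statement, and Section \ref{sec:poles} analyzes the poles. Theorems \ref{thm:QD} and \ref{thm:pot} are deduced in Section \ref{sec:QD}, where we also treat $\R^4$. Theorem \ref{thm:LG} is proved in Section \ref{sec:LG}.

\section{Potentials of surfaces of revolution}\label{sec:axial}

\subsection{Symmetry and the profile curve}

Write $U({\bf x})=\int_\Omega\|{\bf x}-{\bf x}'\|^{2-n}dV({\bf x}')$ for the Newtonian potential of $\Omega$.

\begin{lem}\label{lem:layer}
(a) If a bounded complex density on $\Gamma$ has a single layer potential that vanishes on an open subset of the exterior, then the density is zero.

(b) If $U$ is axially symmetric near infinity, then so is $\Omega$.
\end{lem}

\begin{proof}
(a) The exterior is connected, so the potential vanishes on all of it. The potential is continuous across $\Gamma$, so it vanishes in $\Omega$ by the maximum principle. A measure with zero potential is zero.

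(b) Let $\mathcal K$ be the vector field of a rotation about the axis, and $\nu$ the outer normal. Then $\mathcal K\cdot\nabla U$ is the single layer potential of $-\mathcal K\cdot\nu$. By (a), $\mathcal K$ is tangent to $\Gamma$.
\end{proof}

From now on $\Omega$ is axially symmetric. Put
$$x=x_1,\qquad y=\sqrt{x_2^2+\dots+x_n^2},\qquad p=x^2+y^2 .$$
The \emph{profile} $\gamma$ is the image of $\Gamma$ in the half-plane $y\ge0$, oriented clockwise. It is either a closed curve or an arc with both endpoints on the axis. Near an endpoint, $x$ and $p$ are analytic functions of $y^2$ along $\gamma$. So $\gamma$ is a regular analytic curve in the $(x,p)$-plane, endpoints included.

\subsection{The potential as an Abelian integral}

For $\zeta\in\C$ let
$$Q_\zeta=\zeta^2-2\zeta x+p=(\zeta-x)^2+y^2 .$$
For real $\zeta$ this is the squared distance to the point $\zeta$ of the axis. For large $|\zeta|$ we use the branch $Q_\zeta^{1/2}\approx\zeta-x$ on $\gamma$. We also set
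$$\Phi(\zeta)=\int_\Omega\frac{dV}{\zeta-x_1-ix_2}\qquad(|\zeta|\text{ large}).$$
The integrand is harmonic near $\overline\Omega$.

\begin{lem}\label{lem:abel}
Let $n\geq 3$ be odd and $\lambda=n/2-1$. There is a constant $c_n>0$ such that
\begin{equation}\label{abel}
\Phi(\zeta)=c_n\int_\gamma Q_\zeta^{\lambda}\,dx+\text{a polynomial in }\zeta .
\end{equation}
If $n=3$, then $\Phi(\zeta)=U(\zeta,0,0)$ for large positive $\zeta$.
\end{lem}

\begin{proof}
By Green's theorem in the half-plane,
$$\int_\Omega g\,dV=\int_\gamma\Big(\int_{\|{\bf x}'\|<y}g(x,{\bf x}')\,d{\bf x}'\Big)dx,\qquad {\bf x}'\in\R^{n-1}.$$
Put $s=\zeta-x$. For the integrand of $\Phi$, the inner integral is
$$v_{n-2}\int_{-y}^y\frac{(y^2-\xi^2)^\lambda}{s-i\xi}\,d\xi,$$
where $v_{n-2}$ is the volume of the unit ball of $\R^{n-2}$. Since $2\lambda$ is odd, $(s^2+y^2)^\lambda$ is holomorphic in $s$ off the segment $[-iy,iy]$, and its jump at $s=i\xi$ is $2(y^2-\xi^2)^\lambda$. By Cauchy's formula the last display equals $\pi v_{n-2}(s^2+y^2)^\lambda$ plus a polynomial in $s$. This proves (\ref{abel}). For $n=3$ it equals $2\pi(\sqrt{s^2+y^2}-s)$, which is also the inner integral for $U(\zeta,0,0)$.
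\end{proof}

{\bf Example:} For the unit sphere in $\R^3$ we have $p=1$ and
$$\int_{-1}^1\sqrt{\zeta^2-2\zeta x+1}\,dx=2\zeta+\frac{2}{3\zeta}.$$
The pole sits at the one value of $\zeta$ for which $Q_\zeta$ is constant on the profile. Theorem \ref{thm:pole} will show that a rational integral of this type has no other kind of pole.

\section{The complexified profile}\label{sec:complex}

\subsection{A family of double covers}

In this section and the next, $\Gamma$ is algebraic. Restrict a defining polynomial to a meridian plane on which it is not identically zero, and multiply by its reflection in the axis. This shows that $\gamma$ lies on an algebraic curve in the $(x,p)$-plane. Being connected and analytic, $\gamma$ lies on one irreducible component and lifts to the compact Riemann surface $X$ of that component.

Thus $x$, $p$ and $Q_\zeta$ are meromorphic functions on $X$. Let $E\subset X$ be the finite, nonempty set of poles of $x$ and $p$. For $q\in E$ let $d_q$ be the larger of the two pole orders.

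There is a finite set $\Sigma\subset\C$ such that for $\zeta\in B:=\C\setminus\Sigma$:
\begin{itemize}
\item $Q_\zeta$ has a pole of order exactly $d_q$ at each $q\in E$;
\item the zeros of $Q_\zeta$ are simple and differ from the endpoints of $\gamma$.
\end{itemize}
Only the simplicity needs comment. If it failed for infinitely many $\zeta$, there would be an algebraic curve of pairs $(q,\zeta)$, with $\zeta$ nonconstant, along which $Q_\zeta$ and its differential on $X$ both vanish. Differentiating along this curve gives $\zeta=x(q)$, and then $p(q)=x(q)^2$. But $p-x^2=y^2$ has only finitely many zeros on $X$.

For $\zeta\in B$ let $Y_\zeta$ be the compact double cover of $X$ defined by
$$\rho^2=Q_\zeta ,$$
and let $Y_\zeta^\circ$ be its part over $X\setminus E$. Over an endpoint of $\gamma$ we have $Q_\zeta=(\zeta-x)^2$. We \emph{mark} the point $\rho=\zeta-x$ there; it is single-valued in $\zeta$. The surfaces $Y_\zeta^\circ$ with their marked points form a topologically locally trivial family over $B$. For large $|\zeta|$ the profile lifts to a chain $\gamma_\zeta$ in $Y_\zeta^\circ$ whose boundary consists of marked points. We transport $\gamma_\zeta$ along paths in $B$.

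Let $H_\zeta\subset H^1(Y_\zeta,\C)$ be the subspace on which the involution $\rho\mapsto-\rho$ acts as $-1$. These spaces form a polarized variation of Hodge structure $H=H^{1,0}\oplus H^{0,1}$ over $B$. The \emph{Hodge norm} of a class is the $L^2$ norm of its harmonic representative. This is the least $L^2$ norm of any representative.

The elements of $H^{1,0}_\zeta$ are the square integrable forms $\psi/\rho$, with $\psi$ a meromorphic differential on $X$. Square integrability means that $\psi$ belongs to the finite-dimensional space
$$V=\{\psi \text{ holomorphic on }X\setminus E,\quad 2\operatorname{ord}_q\psi+d_q\ge-1\text{ for }q\in E\}.$$
It is important that $V$ \emph{does not depend on} $\zeta$. Up to a constant factor, the squared Hodge norm of $\psi/\rho$ is
$$\|\psi\|_\zeta^2=\int_X\frac{|\psi|^2}{|Q_\zeta|}.$$

\subsection{Two estimates}

Fix a norm $|\cdot|_V$ on $V$.

\begin{lem}\label{lem:L2}
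For $\psi\in V$,
$$|\psi|_V\le C(1+|\zeta|)\,\|\psi\|_\zeta\qquad\text{and}\qquad\int_\C\frac{\|\psi\|_\zeta^2}{1+|\zeta|^2}\,dA(\zeta)<\infty .$$
\end{lem}

\begin{proof}
For the first inequality, integrate only over a fixed closed disk in $X\setminus E$, on which $|Q_\zeta|\le C(1+|\zeta|)^2$.

For the second, factor $Q_\zeta=(\zeta-z)(\zeta-w)$ at each point of $X\setminus E$. Put $m=\sqrt{(1+|z|^2)(1+|w|^2)}$, so that $\chi(z,w)=|z-w|/m$ is the chordal distance. Then
\begin{align}
\int_\C\frac{dA(\zeta)}{(1+|\zeta|^2)\,|Q_\zeta|}
&=\frac1m\int_\C\frac{1}{\chi(\zeta,z)\chi(\zeta,w)}\,\frac{dA(\zeta)}{(1+|\zeta|^2)^2}\notag\\
&\le\frac Cm\log\frac{2m}{|z-w|}.\label{chordal}
\end{align}
Now $m$ is comparable to $1+|x|+|p|$. So in a local coordinate $\sigma$ at a point of $E$, the density $|\psi|^2/m$ is $O(1/|\sigma|)$. Since $(z-w)^2=4(x^2-p)\not\equiv0$, the last factor in (\ref{chordal}) has only finitely many singularities, all logarithmic. Fubini's theorem completes the proof.
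\end{proof}

The next lemma is a form of the standard bound for periods near a singular fiber (compare \cite[Part III]{AGV}). Fix $\zeta_0\in\C$ and write $\tau=\zeta-\zeta_0$.

\begin{lem}\label{lem:growth}
Consider a compact set $K\subset X$ and forms $\omega_\zeta$ of one of two kinds:
\begin{itemize}
\item[(i)] $K=X$ and $\omega_\zeta=\psi/\rho$ with $\psi\in V$;
\item[(ii)] $K\subset X\setminus E$ is a subsurface with no zeros of $Q_{\zeta_0}$ on its boundary, and $\omega_\zeta=\rho^{2\kappa}\varphi$, where $2\kappa\ge-1$ is an odd integer and $\varphi$ is holomorphic near $K$.
\end{itemize}
Let $c_\zeta$ be $1$-chains in $Y_\zeta$ lying over $K$ and varying continuously for small $\tau\neq0$ in a sector of bounded argument. Suppose that their endpoints are marked points or lie over fixed points of $\pd K$. Then
$$\int_{c_\zeta}\omega_\zeta=O(|\tau|^{\delta-1})\qquad\text{for some }\delta>0 .$$
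\end{lem}

\begin{proof}
Complete the family $Y_\zeta$ over a small disk about $\zeta_0$ to a smooth complex surface that maps holomorphically to $X$ and whose central fiber has normal crossings. By (\ref{chordal}), the $2$-form $\omega_\zeta\wedge d\zeta$ is square integrable over a neighborhood of $K$. It therefore extends holomorphically across the central fiber there.

Cover the central fiber by charts $|u|,|v|<1$ in which $\tau=u^\alpha v^\beta$ or $\tau=u^\alpha$. Dividing the $2$-form by $d\tau$ shows that on the nearby fibers
$$|\omega_\zeta|\le C\,\frac{|uv|}{|\tau|}\,\frac{|du|}{|u|},\qquad\text{respectively}\qquad|\omega_\zeta|\le C\,\frac{|u|}{|\tau|}\,|dv| .$$
In the first case $|uv|\le|\tau|^{\epsilon}$, and in the second $|u|\le|\tau|^\epsilon$, for some $\epsilon>0$.

As $\tau\to0$ in the sector, the fiber changes only by stretching and boundedly twisting the cylinders $u^\alpha v^\beta=\tau$. These have length $O(\log\frac1{|\tau|})$ in the metric $|du|/|u|$. The endpoints of $c_\zeta$ lie on holomorphic sections, so they tend to smooth points of the central fiber. Hence $c_\zeta$ is homologous, with fixed endpoints, to a chain of length $O(\log\frac1{|\tau|})$ in the metrics $|du|/|u|$ and $|dv|$. Any $\delta<\epsilon$ will do.
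\end{proof}

\subsection{Null cycles and the maximum principle}

For the rest of this section and in Section \ref{sec:poles}, fix $\kappa\in\{-\frac12,\frac12,\frac32,\dots\}$ and a meromorphic differential $\varphi$ on $X$ that is holomorphic on $X\setminus E$. The form
$$\omega_\zeta=\rho^{2\kappa}\varphi$$
is holomorphic on $Y^\circ_\zeta$. The \emph{period} of a chain is the integral of $\omega_\zeta$ over it, viewed as an analytic function of $\zeta$ by transporting the chain. Let
$$I(\zeta)=\int_{\gamma_\zeta}\omega_\zeta=\int_\gamma Q_\zeta^\kappa\,\varphi\qquad(|\zeta|\text{ large}).$$

\begin{definition}
A closed cycle in $Y_\zeta^\circ$ is \emph{null} if its period vanishes identically. We write $A_\zeta\subset H_\zeta$ for the space of classes that vanish on all null cycles.
\end{definition}

Null cycles stay null under transport, so $A$ is a local subsystem of $H$. We need the following form of the semisimplicity theorem.

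\begin{thm}[Deligne {\cite[Proposition 1.13]{Del}}]\label{thm:Del}
A polarizable complex variation of Hodge structure on a smooth quasi-projective variety is isomorphic, as a variation, to a finite sum $\bigoplus_i\mathbb S_i\otimes L_i$. Here the $\mathbb S_i$ are polarizable variations whose local systems are irreducible and pairwise non-isomorphic, and the $L_i$ are constant complex Hodge structures.
\end{thm}

\begin{prop}\label{prop:unitary}
If $I$ is a rational function, then every locally defined flat section of $A$ has constant Hodge norm.
\end{prop}

\begin{proof}
Apply Theorem \ref{thm:Del} to $H$. By Schur's lemma, $A=\bigoplus\mathbb S_i\otimes L_i'$ for some subspaces $L_i'\subset L_i$. Consider the sum of those $\mathbb S_i\otimes L_i$ for which $\mathbb S_i$ has a single Hodge type. On this sum the Hodge decomposition is flat, and hence so is the Hodge metric. It is therefore enough to reach a contradiction from the assumption that $L_i'\neq0$ for some $\mathbb S_i$ with more than one Hodge type.

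Since $H$ has only two Hodge types, such an $L_i$ has just one. So for a line $\ell\subset L_i'$, the subsystem $\mathbb S=\mathbb S_i\otimes\ell\subset A$ is a subvariation, and $\mathbb S^{1,0}\ne0$. Its orthogonal complement with respect to the polarization is also a subvariation. The resulting projection $H\to\mathbb S$ is flat, preserves $H^{1,0}$, and does not increase the Hodge norm.

{\bf Step 1:} \emph{There is a nonzero $\psi\in V$ with $\psi/\rho\in\mathbb S_\zeta$ for every $\zeta\in B$.}

Under the identification $H_\zeta^{1,0}=V$, the projection becomes a single-valued holomorphic map $\Pi:B\to\operatorname{End}V$ of positive rank. For $\psi\in V$, Lemma \ref{lem:L2} gives
$$|\Pi(\zeta)\psi|_V\le C(1+|\zeta|)\,\|\Pi(\zeta)\psi\|_\zeta\le C(1+|\zeta|)\,\|\psi\|_\zeta .$$
By the same lemma, the right side is square integrable with respect to spherical area. So $\Pi$ has removable singularities on $\Sigma\cup\{\infty\}$, and is constant. Take any $\psi\neq0$ in its range.

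{\bf Step 2:} \emph{The function $F(\zeta)=\int_{\gamma_\zeta}\psi/\rho$ vanishes identically.}

Transport $\gamma_\zeta$ around a loop in $B$. The new chain has the same boundary, because the marked points are single-valued. It has the same period, because $I$ is single-valued. So it differs from $\gamma_\zeta$ by a null cycle. The form $\psi/\rho$ has zero integral over that cycle, since $\mathbb S\subset A$.

Hence $F$ is single-valued on $B$. By Lemma \ref{lem:growth}(i), its singularities on $\Sigma$ are removable. Also $F(\zeta)=O(1/|\zeta|)$ at infinity. By Liouville's theorem, $F\equiv0$.

{\bf Step 3:} \emph{This forces $\psi=0$.}

Whatever $n$ may be, rotate $\gamma$ into $\R^3$. This gives a connected analytic surface $\Gamma_3$. Spread the complex measure $\psi|_\gamma$ uniformly over the circles of rotation. The resulting density on $\Gamma_3$ is bounded, because near an endpoint of $\gamma$ the form $\psi$ is an analytic multiple of $d(y^2)$.

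At a large positive point $\zeta$ of the axis, the single layer potential of this density is $\int_\gamma Q_\zeta^{-1/2}\psi=F(\zeta)=0$. An axially symmetric harmonic function that vanishes on an interval of the axis vanishes near that interval. By Lemma \ref{lem:layer}(a), $\psi$ vanishes along $\gamma$, hence on $X$. This contradicts Step 1.
\end{proof}

\section{Poles of the potential}\label{sec:poles}

All three theorems of the introduction follow from the next one.

\begin{thm}\label{thm:pole}
Suppose that $I(\zeta)=\int_\gamma Q_\zeta^\kappa\varphi$ is a rational function with a pole at $\zeta_0\in\C$. Suppose also that $\varphi/dx$ is bounded near each point of $E$ at which $Q_{\zeta_0}$ vanishes. Then $\zeta_0$ is real and $\Gamma$ is a sphere centered at $(\zeta_0,0,\dots,0)$.
\end{thm}

\begin{proof}
We show that $Q_{\zeta_0}$ is constant on $X$. This suffices: $p-2\zeta_0x$ is then constant on $\gamma$, and since $x$ is not, $\zeta_0$ is real.

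Let $\tau=\zeta-\zeta_0$ tend to $0$ along the positive real ray. All chains are transported along this ray.

{\bf Step 1:} \emph{Local coordinates at infinity.}

Call $q\in E$ \emph{special} if $Q_{\zeta_0}$ does not have a pole of order $d_q$ there. At such a point $x$ has a pole, of order $l$ say, and $p/2x\to\zeta_0$. So $x^2-p$ has a meromorphic square root near $q$, and $Q_\zeta=(z-\zeta)(w-\zeta)$, where $w$ has a pole of order $l$ and $z(q)=\zeta_0$. The function $z$ is not constant, since $Q_{\zeta_0}\not\equiv0$ on $\gamma$. Choose a local coordinate $\sigma$ with $z-\zeta_0=\sigma^k$. On a small disk $D_q=\{|\sigma|\le r\}$ we then have
\begin{equation}\label{local}
Q_\zeta=\sigma^{k-l}\,(1-\tau\sigma^{-k})\,h(\sigma,\tau),
\end{equation}
with $h$ holomorphic and nowhere zero. In particular, $Q_{\zeta_0}$ vanishes at $q$ exactly when $k>l$.

Choose small disks $D_q$ about the other points of $E$ as well; for small $\tau$ they contain no zeros of $Q_\zeta$. We take the disks disjoint from each other, from $\gamma$, and from the zeros of $Q_{\zeta_0}$ in $X\setminus E$. Let $K$ be the complement of their interiors.

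In a special disk, the zeros of $Q_\zeta$ are $\sigma_j=\tau^{1/k}e^{2\pi ij/k}$, $0\le j<k$. Let $\alpha_{q,j}$ be the full preimage in $Y_\zeta$ of the radial segment from $\sigma_j$ to $\pd D_q$. It is an arc that enters on one sheet and leaves on the other. If $k-l$ is even, $\pd D_q$ lifts to two circles $b_q^-$ and $b_q^+$, and we orient every $\alpha_{q,j}$ from $b_q^-$ to $b_q^+$.

A special punctured disk retracts onto the union of its boundary and the $k$ segments. Any other punctured disk retracts onto its boundary. So every chain $c$ in $Y_\zeta^\circ$ that is closed, or has its boundary at marked points, is homologous to
\begin{equation}\label{decomp}
\sum_{q,j}n_{q,j}\,\alpha_{q,j}+c_K ,
\end{equation}
where $c_K$ lies over $K$. The integers $n_{q,j}$ are constant along the ray. By Lemma \ref{lem:growth}(ii), the period of $c_K$ is $o(1/\tau)$.

{\bf Step 2:} \emph{The polar part of a period.}

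By (\ref{local}), on the outgoing half of $\alpha_{q,j}$ we have
$$\omega_\zeta=(1-\tau\sigma^{-k})^\kappa\sum_{\nu}g_\nu(\tau)\,\sigma^\nu\,\frac{d\sigma}{\sigma}.$$
The $g_\nu$ are holomorphic at $\tau=0$, and $\nu$ runs over a subset of $(k-l)\kappa+\Z$ that is bounded below. If $k-l$ is even, the $\nu$ are integers, and our orientation makes the $g_\nu$ the same for all $j$.

Substitute $\sigma=\sigma_ju$ with $1\le u\le r\tau^{-1/k}$. The terms with $\nu\ge0$ contribute $O(\log\frac1\tau)$ in total. For $\nu<0$ the integral
$$\beta_\nu=\int_1^\infty(1-u^{-k})^\kappa u^{\nu-1}\,du$$
converges, and extending the range of $u$ to infinity costs $O(1)$. Hence
\begin{equation}\label{expansion}
\int_{\alpha_{q,j}}\omega_\zeta=2\sum_{\nu<0}\beta_\nu\,g_\nu(\tau)\,\sigma_j^{\nu}+O\Big(\log\frac1\tau\Big).
\end{equation}

By (\ref{decomp}) and (\ref{expansion}), the period of $c$ is a finite linear combination of powers $\tau^e$ with $e\le-1$, plus $o(1/\tau)$. This expansion is unique. Let $\Pol(c)$ be the sum of its terms with \emph{integer} exponent $e$. Then $\Pol$ is additive in $c$, and it vanishes on null cycles.

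A term of (\ref{expansion}) contributes to $\Pol$ only if $\nu$ is a negative multiple of $k$. This never happens if $k-l$ is odd, for then $\nu\in\frac12+\Z$. Nor does it happen if $k>l$, for then the hypothesis on $\varphi$ gives
$$\nu\ge(k-l)\kappa-l\ge-\frac{k+l}{2}>-k .$$

Call the remaining special points, those with $k\le l$ and $k-l$ even, \emph{necks}. If $k$ divides $\nu$, then $\sigma_j^\nu=\tau^{\nu/k}$ for every $j$. So at a neck, $\pi_q:=\Pol(\alpha_{q,j})$ does not depend on $j$. We obtain
\begin{equation}\label{Pol}
\Pol(c)=\sum_{\text{necks }q}n_q(c)\,\pi_q,\qquad n_q(c)=\sum_jn_{q,j}.
\end{equation}
For a closed cycle $c$, the number $n_q(c)$ is the intersection number of $c$ with the suitably oriented circle $b_q^+$.

{\bf Step 3:} \emph{$\Pol(c)=0$ for every closed cycle $c$.}

Fix $m\ge1$ and let $\xi(c)$ be the coefficient of $\tau^{-m}$ in $\Pol(c)$. By (\ref{Pol}), $\xi$ is a class in $H^1(Y_\zeta,\C)$, namely a fixed linear combination of the Poincar\'e duals of the circles $b_q^+$. It is flat along the ray. It changes sign under $\rho\mapsto-\rho$, because $\omega_\zeta$ does, and it vanishes on null cycles. So $\xi$ is a flat section of $A$, and by Proposition \ref{prop:unitary} its Hodge norm is constant.

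On the other hand, the annulus $\tau^{1/k}<|\sigma|<r$ lifts to an annulus in $Y_\zeta$ with boundary component $b_q^+$. Put $\Lambda=\log(r\tau^{-1/k})$. The dual of $b_q^+$ is represented by the form equal to $\pm\Lambda^{-1}d\log|\sigma|$ on this annulus and to zero elsewhere. Its squared $L^2$ norm is $2\pi/\Lambda$, which tends to $0$ with $\tau$. Thus the Hodge norm of $\xi$ tends to $0$, and $\xi=0$.

{\bf Step 4:} \emph{Closing up the necks.}

Suppose that $Q_{\zeta_0}$ is not constant. Then it has a zero $q_0\in X$. Either $q_0\notin E$, or $q_0$ is special with $k>l$. In both cases $q_0$ is not a neck, and for small $\tau$ the function $Q_\zeta$ has a simple zero near $q_0$.

Let $X'$ be $X\setminus E$ with the open disks about the necks removed. It is connected and contains a branch point of the double cover. Hence its preimage in $Y_\zeta^\circ$ is connected.

For each neck $q$ we can therefore complete $\alpha_{q,0}$ to a closed cycle $c$ by a path over $X'$. By (\ref{Pol}) and Step 3, $\pi_q=\Pol(c)=0$. Now (\ref{Pol}) shows that $\Pol$ vanishes on every chain, and in particular on $\gamma_\zeta$. But the period of $\gamma_\zeta$ is the rational function $I$, so $\Pol(\gamma_\zeta)$ is the principal part of $I$ at $\zeta_0$. This is not zero, a contradiction.
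\end{proof}

\section{Quadrature domains}\label{sec:QD}

\subsection{Odd dimensions}

\begin{proof}[Proof of Theorem \ref{thm:QD}]
Applying (\ref{QF}) to the Newtonian kernel shows that $U$ is axially symmetric near infinity. By Lemma \ref{lem:layer}(b), so is $\Omega$.

Applying (\ref{QF}) to $1/(\zeta-x_1-ix_2)$ shows that $\Phi$ is rational. Since $\Phi(\zeta)\sim\operatorname{Vol}(\Omega)/\zeta$ at infinity, $\Phi$ has a finite pole. By Lemma \ref{lem:abel}, the hypotheses of Theorem \ref{thm:pole} hold with $\kappa=n/2-1$ and $\varphi=dx$.
\end{proof}

{\bf Example 1:} Inject positive amounts of fluid at two or more collinear points of empty space, enough for the resulting domain to be connected. Its boundary is then connected and analytic, by the geometric results of \cite{GS}. The domain is not a ball, since its exterior potential has several poles. So in every odd dimension, and for all such masses, no open piece of the boundary is algebraic. This includes the three-dimensional Neumann ovaloids in the sense of \cite{KL}, which have two equal masses.

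{\bf Example 2:} For small $c\neq0$ there is a domain close to a ball with the formula $\int_\Omega h\,dV=h(0)+c\,\pd_1h(0)$; see \cite[Section 3]{EL}. In the plane it is a lima\c{c}on. In odd dimensions it is never algebraic.

\subsection{Algebraic potentials in $\R^3$}

\begin{proof}[Proof of Theorem \ref{thm:pot}]
The restriction $\Phi(\zeta)=U(\zeta,0,0)$ is an algebraic function. We claim that it is rational.

Put $z=x+iy$ and $w=x-iy$, and let $z$ and $w$ vary independently. Near a distant point of the axis, Laplace's formula for an axially symmetric harmonic function reads
\begin{equation}\label{Laplace}
U=\frac1\pi\int_0^\pi\Phi(x+iy\cos\theta)\,d\theta=\frac1\pi\int_w^z\frac{\Phi(s)\,ds}{\sqrt{(z-s)(s-w)}}.
\end{equation}
Fix $w$. Take a simple loop based at $w$ that avoids the singularities of $\Phi$ and that leaves and returns along two different rays. Let $\widetilde\Phi$ be the continuation of $\Phi$ around this loop.

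As $z$ travels around the loop, $U$ is continued by integrating (\ref{Laplace}) along the part of the loop from $w$ to $z$. When $z$ approaches $w$ again, both ends of the path contribute a logarithm:
$$U=\pm\frac1{\pi i}\big(\Phi(w)-\widetilde\Phi(w)\big)\log|z-w|+O(1).$$
An algebraic function of $z$ cannot grow logarithmically, so $\widetilde\Phi(w)=\Phi(w)$. This holds for all nearby $w$, and such loops generate the fundamental group. Hence $\Phi$ is single-valued, and therefore rational.

As before, $\Phi$ has a finite pole, and Theorem \ref{thm:pole} applies with $\kappa=\frac12$ and $\varphi=dx$.
\end{proof}

\subsection{Algebraic quadrature domains in $\R^4$}

In four dimensions an elementary argument shows that every algebraic example comes from Karp's construction. Let $D\subset\C$ be the section of $\Omega$ by a plane through the axis, and let $S(z)$ be the Schwarz function of $\pd D$.

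\begin{thm}\label{thm:four}
Let $\Omega\subset\R^4$ be a quadrature domain with an axially symmetric quadrature formula. Then $\Gamma$ is algebraic if and only if $D$ is the image of the disk under a rational conformal map.
\end{thm}

\begin{proof}
One direction is clear, so assume that $\Gamma$ is algebraic. As before, $\Omega$ is axially symmetric. The singularities of its Schwarz potential $u$ in $\Omega$ form a finite, nonempty, invariant set, so they lie on the axis. Hence $\gamma$ is an arc and $D$ is simply connected.

The function $yu$ is harmonic in $D$ except for poles, and $\pd_z(yu)=\frac i4(S^2-2zS)$ near $\pd D$ (see \cite{Karp}, \cite[Section 2]{KL}). So $(S-z)^2$ is meromorphic in $D$.

Let $\mathcal C\subset\C^2$ be the irreducible curve containing the graph of $S$. Suppose that $(S-z)^2$ has a zero or pole of odd order in $D$. Continuing $S$ around that point gives $2z-S$. So $\mathcal C$ is invariant under $(z,w)\mapsto(z,2z-w)$. It is also invariant under $(z,w)\mapsto(w,z)$, by the symmetry of $D$. The composition is the shear
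$$(z,w)\mapsto(z,w)+(z-w)\,(1,1).$$
Its orbits off the diagonal are infinite and collinear. Thus $\mathcal C$ contains a line, which is impossible.

All orders are therefore even, and $S$ is meromorphic in $D$. By \cite[Ch.~14]{Davis}, the conformal map is rational.
\end{proof}

\section{Laplacian growth}\label{sec:LG}

\begin{proof}[Proof of Theorem \ref{thm:LG}]
By (\ref{Rich}), the potential of every $\Omega_t$ is axially symmetric near infinity. By Lemma \ref{lem:layer}(b), so is every $\Omega_t$. Write ${\bf a}_j=(a_j,0,\dots,0)$, numbered so that $\mu_1\not\equiv0$, and put $a=a_1$. We will show that $\Gamma_t$ is a sphere centered at ${\bf a}_1$ for $t$ in some subinterval. By analyticity it is then one for all $t$.

{\bf Step 1:} \emph{The profiles form an algebraic family.}

Pass to a subinterval containing uncountably many of the algebraic times, on which the profiles $\gamma_t$ are parametrized analytically by a fixed arc or circle. Let $G_d(t)$ be the Gram determinant, in $L^2$ of the parameter, of the monomials in $x$ and $p$ of degree at most $d$. It is analytic in $t$, and it vanishes exactly when $\gamma_t$ lies on a curve of degree at most $d$.

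Some $G_d$ has uncountably many zeros, and so vanishes identically. Take the least such $d$. When $G_{d-1}(t)\neq0$, the kernel of the Gram matrix is spanned by one irreducible polynomial. On a smaller interval its coefficients can be chosen analytic in $t$, and they extend to complex $t$.

Normalize the total space of the resulting family of projective curves. Near any time outside a discrete set, we obtain a smooth holomorphic family of Riemann surfaces $X_t$. On it $x$, $p$ and $Q_a$ are meromorphic, and their zeros and poles lie on disjoint holomorphic sections with constant orders. We work at such a real time, with $\mu_1(t)\ne0$.

{\bf Step 2:} \emph{The velocity as a differential.}

In local coordinates $(\sigma,t)$ on the family, let a dot denote $\pd/\pd t$, and put
$$\varphi=\dot p\,dx-\dot x\,dp=\dot Q_a\,dx-\dot x\,dQ_a .$$
This is the restriction to $X_t$ of the contraction of $dp\wedge dx$ with a lift of $\pd/\pd t$. It does not depend on the lift. So it is a meromorphic differential on $X_t$, holomorphic off $E$.

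Suppose that $Q_a$ vanishes at $q\in E$. Then $x$ has a pole there. Choose $\sigma$ to vanish along the section through $q$. Since the orders are constant,
$$\dot Q_a=O(Q_a),\qquad\dot x=O(x),\qquad dQ_a/dx=O(Q_a/x).$$
Hence $\varphi/dx$ is bounded near $q$.

{\bf Step 3:} \emph{The pole at the source.}

With $\lambda=n/2-1$, an integration by parts gives
$$\frac{d}{dt}\int_{\gamma_t}Q_\zeta^\lambda\,dx=\lambda\int_{\gamma_t}Q_\zeta^{\lambda-1}\varphi+\Big[(\zeta-x)^{2\lambda}\,\dot x\Big]_{\pd\gamma_t}.$$
The last term is a polynomial in $\zeta$. By (\ref{Rich}) and Lemma \ref{lem:abel},
$$c_n\lambda\int_{\gamma_t}Q_\zeta^{\lambda-1}\varphi=\sum_j\frac{\mu_j(t)}{\zeta-a_j}+\text{a polynomial in }\zeta .$$
Theorem \ref{thm:pole}, with $\kappa=\lambda-1\ge-\frac12$ and $\zeta_0=a$, shows that $\Gamma_t$ is a sphere centered at ${\bf a}_1$. The same holds at all nearby times.
\end{proof}

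\section{Concluding remarks}

{\bf 1.} We have not removed the axial symmetry. Without it, the natural substitutes for the $Y_\zeta$ in $\R^3$ are the sections of the complexified boundary by isotropic planes. These form a two-parameter family, and we do not know the analogue of Proposition \ref{prop:unitary} for it. We expect the conclusion to hold nevertheless.

\begin{conj}
In every odd dimension $n\ge3$, the ball is the only bounded quadrature domain with algebraic boundary.
\end{conj}

{\bf 2.} Connectedness of $\Gamma$ is essential to Lemma \ref{lem:layer}, since charges on nested surfaces can have zero exterior potential. Domains with cavities are not covered by our proofs.

{\bf 3.} In even dimensions the exponent $n/2-1$ is an integer, and the double covers disappear. It would be interesting to know whether Theorem \ref{thm:four} holds for all even $n\geq6$.

{\bf 4.} When the fluid occupies the exterior of a bubble and the sink is at infinity, homothetic spheroids give algebraic solutions. Theorem \ref{thm:pole} concerns finite poles and says nothing about that problem. Are spheroids its only algebraic solutions of revolution?

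{\bf 5.} Our results leave room for explicit \emph{transcendental} solutions in $\R^3$, like those given by elliptic integrals in $\R^4$ \cite{EL}, \cite{KL}. They do rule out every ansatz in which the profile is parametrized by rational or algebraic functions.

\end{document}
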